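\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}\newcommand{\fu}{\mathfrak u}
\newcommand{\dR}{\mathrm{dR}}\newcommand{\rB}{\mathrm B}
\newcommand{\CH}{\operatorname{CH}}\newcommand{\AJ}{\operatorname{AJ}}
\newcommand{\MT}{\operatorname{MT}}\newcommand{\hgt}{\operatorname{ht}}
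\newcommand{\trdeg}{\operatorname{trdeg}}

\title{Heights of algebraic cycles:\\ biextension periods and non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Beilinson--Bloch height pairing is non-degenerate on every finite dimensional space of primitive cycles on which the Abel--Jacobi map is injective. Its determinant on such a space is transcendental. For abelian varieties we determine all algebraic relations among N\'eron--Tate heights of algebraic points; in particular, every non-torsion point has transcendental height. The transcendence input is the period theorem announced by OpenAI in December 2026, which we use without proof. A deformation to the normal cone places the biextension of two cycles within the scope of that theorem. We then control its height through commutators in the Mumford--Tate group.
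\end{abstract}

\section{Introduction}

\subsection{The non-degeneracy problem}

Let $X$ be a smooth projective variety of pure dimension $d$ over a number field $K$, and let $p,q\ge1$ satisfy $p+q=d+1$. Write $\CH^p(X)_0$ for the homologically trivial part of the Chow group with rational coefficients. Beilinson \cite{Bei} and Bloch \cite{Blo} attach a height to $z\in\CH^p(X)_0$ and $w\in\CH^q(X)_0$. For representatives $Z,W$ with disjoint supports it has the form
\begin{equation}\label{eq:height}
 \langle z,w\rangle=\langle Z,W\rangle_\infty+\sum_{\ell}r_\ell\log\ell,
 \qquad r_\ell\in\Q,
\end{equation}
where $\ell$ runs over finitely many primes. The first term is the archimedean pairing, summed over the embeddings of $K$. The $r_\ell$ are intersection numbers on a model. Their construction is conjectural in general, but is known for divisors, for modified diagonals \cite{GS}, and on abelian varieties \cite{Kun}. We use only the shape of \eqref{eq:height}, so our results apply whenever the pairing is defined.

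Beilinson conjectured that the pairing is non-degenerate, and definite on primitive cycles. For divisors this comes from the positivity of the N\'eron--Tate height. In higher codimension, Gao and Zhang \cite{GaoZhang} proved that the modified diagonal has positive height for curves in a dense open subset of the moduli space. For an individual cycle, a nonzero Abel--Jacobi class was not known to force a nonzero height.

A second question concerns the values of the pairing. A conjecture going back to Silverman predicts that a nonzero canonical height is transcendental; see Nguyen \cite{Ng}, who treats polynomial maps. The theory of linear relations among $1$-periods \cite{HW} does not reach N\'eron--Tate heights, since these are not linear in the periods.

We treat both questions through Hain's biextension \cite{Hain}. Its period matrix has one entry that occurs in neither of its two truncations. Up to the periods of these truncations and logarithms of primes, the height is a multiple of that entry. Commutators in the Mumford--Tate group translate this entry and fix the others, and a polarization shows that the translations are nonzero.

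For $1$-motives, the unipotent radical of the Mumford--Tate group was computed by Bertolin \cite{Ber}, Jossen \cite{Jos}, and Bertolin--Philippon \cite{BP}. The case of vanishing commutator goes back to Jacquinot and Ribet \cite{JR}, and Bertrand \cite{Bertrand} related it to orthogonality for the height pairing. Section~\ref{sec:commutators} adapts this description to cycles of any codimension.

\subsection{The period theorem}

Put $k=\overline\Q\subset\C$. A \emph{system} $V$ consists of a graded polarizable rational mixed Hodge structure $V_\rB$, a $k$ vector space $V_\dR$ with weight and Hodge filtrations, and a bifiltered isomorphism $V_\rB\otimes\C\simeq V_\dR\otimes_k\C$. Let $k(V)$ be the field generated over $k$ by the entries of this isomorphism in bases of $V_\rB$ and $V_\dR$. Let $\MT(V)$ be the Mumford--Tate group of $V_\rB$.

Denote by $\cG$ the smallest class of systems that contains $H^n(Y)$ for every smooth affine $k$ variety $Y$ of dimension $n$, and is closed under direct sums, tensor products, duals and subquotients.

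\begin{theorem}[OpenAI \cite{OAI}]\label{thm:period}
For every $V\in\cG$ one has $\trdeg_k k(V)=\dim\MT(V)$.
\end{theorem}

This is Grothendieck's period conjecture for $\cG$. The preprint \cite{OAI} is accompanied by a Lean development and has not been refereed. We have checked neither its proof nor its original wording. Our formulation follows \cite[Section~4]{Xiang}, where the equality is applied to the systems called geometric in \cite{OAI}, and \cite[Section~8]{Ising}, where the generators are described. \emph{All the results in the next two subsections depend on Theorem~\ref{thm:period}.} A reader who does not accept \cite{OAI} should regard them as consequences of Grothendieck's conjecture. The results on N\'eron--Tate heights, taken over $k$, need only the case of $1$-motives (Remark~\ref{rem:one}).

Let $\cK\subset\C$ be the compositum of the fields $k(V)$ for all $V\in\cG$ with at most two nonzero weight graded pieces. It contains $\pi$, the logarithms of algebraic numbers, and the periods of all smooth projective varieties over $k$ (Section~\ref{sec:cone}).

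\subsection{Heights of cycles}

We regard $X$ as a scheme over $\Q$, so that $X(\C)$ is the disjoint union of the varieties given by the embeddings of $K$. Put
\[
 H=H^{2p-1}(X(\C),\Q(p)),\qquad H'=H^{2q-1}(X(\C),\Q(q)).
\]
Both have weight $-1$, and Poincar\'e duality identifies $H'$ with $H^\vee(1)$. For a polarizable Hodge structure $M$ of weight $-1$, write $J(M)=\operatorname{Ext}^1(\Q(0),M)$. Let $\AJ:\CH^p(X)_0\to J(H)$ be the Abel--Jacobi map.

Fix an ample class $L$. For $2p\le d+1$ put $m=d+1-2p$.

\begin{theorem}\label{thm:main}
Let $r\ge1$, and let $z_1,\dots,z_r\in\CH^p(X)_0$ satisfy $\AJ(L^{m+1}z_i)=0$. Suppose that $\AJ(z_1),\dots,\AJ(z_r)$ are linearly independent over $\Q$. Then
\[
 \det\bigl(\langle z_i,L^mz_j\rangle\bigr)_{1\le i,j\le r}
\]
is transcendental over $\cK$. In particular, it is nonzero.
\end{theorem}

\begin{corollary}\label{cor:kernel}
Suppose that $X$ satisfies the Lefschetz standard conjecture over $\overline K$, as abelian varieties and products of curves do. For any $p$, if $\langle z,w\rangle=0$ for all $w\in\CH^q(X)_0$, then $\AJ(z)=0$.
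\end{corollary}

For these varieties, the non-degeneracy conjecture is thus reduced to the injectivity of the Abel--Jacobi map. We do not prove that injectivity, and the method gives no information on the sign of a height.

\begin{corollary}\label{cor:GS}
Let $\Delta_e\in\CH^2(C^3)_0$ be the modified diagonal of a curve $C$ over $K$ with respect to a divisor $e$ of degree one. If $\AJ(\Delta_e)\ne0$, then $\langle\Delta_e,\Delta_e\rangle$ is transcendental.
\end{corollary}

\subsection{N\'eron--Tate heights}

For $1\le i\le n$, let $A_i$ be an abelian variety over $K$, with a symmetric line bundle $L_i$ and a point $P_i\in A_i(K)$. Put $h_i=\hat h_{L_i}(P_i)$. The points $P_i$ define a rational point $P$ of the Weil restriction $\operatorname{Res}_{K/\Q}\prod_iA_i$. Let $A$ be the identity component of the Zariski closure of $\Z P$. Let $M_i$ be the restriction to $A$ of the norm from $K$ to $\Q$ of the pullback of $L_i$.

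\begin{theorem}\label{thm:NT}
The ideal of polynomials in $\cK[y_1,\dots,y_n]$ vanishing at $(h_1,\dots,h_n)$ is generated by the linear forms $\sum c_iy_i$, with $c_i\in\Z$, for which $\bigotimes M_i^{c_i}$ is numerically trivial on $A$.
\end{theorem}

\begin{corollary}\label{cor:NT}
\begin{enumerate}
\item Let $P$ be a non-torsion point of an abelian variety over $k$, and let $L$ be ample and symmetric. Then $\hat h_L(P)$ and $\exp\hat h_L(P)$ are transcendental.
\item Let $E_1,\dots,E_s$ be elliptic curves over $\Q$, pairwise non-isogenous over $\Q$. Choose independent points $P_{a,1},\dots,P_{a,r_a}\in E_a(\Q)$. The numbers $\langle P_{a,i},P_{a,j}\rangle$, for $1\le a\le s$ and $i\le j$, are algebraically independent over $\cK$. So are the regulators of those $E_a$ that have positive rank.
\item No two non-torsion rational points of an elliptic curve over $\Q$ are orthogonal. Two rational points have the same height only if their sum or their difference is torsion.
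\item If an elliptic curve $E$ over $\Q$ has analytic rank one, then $L'(E,1)$ is transcendental over $\cK$.
\end{enumerate}
\end{corollary}

\subsection{Organization}

Section~\ref{sec:cone} embeds relative cohomology in the cohomology of a smooth variety. Section~\ref{sec:biext} applies this to the biextension of two cycles and expresses its height in periods. Section~\ref{sec:commutators} computes commutators and derives a constraint on all relations among heights; Theorem~\ref{thm:period} enters only there. Sections~\ref{sec:nondeg} and~\ref{sec:NT} prove the results stated above.

\section{Relative cohomology and the normal cone}\label{sec:cone}

The class $\cG$ is generated by absolute cohomology groups, while heights come from relative ones. We show that the relative groups we need belong to $\cG$. Varieties in this section are quasi-projective over $k$. The cohomology of a pair is a system, compatibly with pullbacks, long exact sequences and the K\"unneth formula \cite{HMS}. A morphism of systems that is bijective on $V_\rB$ is an isomorphism.

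\subsection{Smooth varieties}

By Jouanolou's lemma \cite{Jou}, every variety is the base of an affine space bundle with affine total space. The projection induces an isomorphism on cohomology.

\begin{lemma}\label{lem:smooth}
If $U$ is smooth, then $H^n(U)\in\cG$ for every $n$.
\end{lemma}
\begin{proof}
We may assume that $U$ is connected and affine. If $\dim U<n$, then $H^n(U)=0$. Otherwise let $Y$ be a general affine linear section of $U$ of dimension $n$. The affine Lefschetz theorem \cite{GM} shows that $H^n(U)\to H^n(Y)$ is injective.
\end{proof}

\subsection{Smooth pairs}

Let $T$ be a smooth closed subvariety of a smooth variety $U$, everywhere of positive codimension. Let $D$ be the deformation space to the normal cone \cite[Chapter~5]{Ful}: the blowup of $U\times\A^1$ along $T\times\{0\}$, with the strict transform of $U\times\{0\}$ removed. It is smooth and has projections $\pi:D\to U$ and $v:D\to\A^1$. The divisor $N=v^{-1}(0)$ is the normal bundle of $T$, and $D\setminus N=U\times\Gm$. The variety $T'=T\times\A^1$ is closed in $D$ and meets $N$ transversally along the zero section.

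\begin{proposition}\label{prop:cone}
The system $H^n(U,T)(-1)$ is isomorphic to a subsystem of $H^{n+1}(D)$. In particular, $H^n(U,T)\in\cG$.
\end{proposition}
\begin{proof}
By transversality and the Thom isomorphism, the restriction $H^j_N(D)\to H^j_{T\times\{0\}}(T')$ is identified with $H^{j-2}(N)\to H^{j-2}(T)$. This map is bijective for all $j$. Removing $N$ therefore does not change the cohomology of the pair $(D,T')$, and
\[
 H^{n+1}(D,T')\simeq H^{n+1}(U\times\Gm,T\times\Gm)
 \simeq H^{n+1}(U,T)\oplus H^n(U,T)(-1).
\]
The last summand is the kernel of $\iota^*$, where $\iota:(U,T)\to(D,T')$ is the inclusion of the fiber $v=1$.

We check that $\ker\iota^*$ injects into $H^{n+1}(D)$. An element of $\ker\iota^*$ that vanishes in $H^{n+1}(D)$ is a coboundary $\delta a$ with $a\in H^n(T')$. Since $\delta(\iota^*a)=0$ in $H^{n+1}(U,T)$, there is $b\in H^n(U)$ with $b|_T=\iota^*a$. The inclusion $T\to T'$ is a homotopy equivalence, so $a=(\pi^*b)|_{T'}$. Hence $\delta a=0$. The last assertion follows from Lemma~\ref{lem:smooth}.
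\end{proof}

\begin{corollary}\label{cor:pair}
Let $U$ be smooth, and let $T\subset U$ be projective of pure dimension $e$, possibly singular. Then $H^{2e+1}(U,T)\in\cG$.
\end{corollary}
\begin{proof}
Take the disjoint union of resolutions of the components of $T$. Let $T_1$ be an affine space bundle over it with affine total space. The map $T_1\to U$ and a closed embedding $T_1\subset\A^s$, with $s$ large, give a closed embedding $T_1\subset U\times\A^s$ of positive codimension. We obtain a map of pairs $(U\times\A^s,T_1)\to(U,T)$.

The map $H^{2e}(T)\to H^{2e}(T_1)$ is bijective, and $H^{2e+1}(T)=H^{2e+1}(T_1)=0$. By the five lemma, $H^{2e+1}(U,T)\simeq H^{2e+1}(U\times\A^s,T_1)$. Now apply Proposition~\ref{prop:cone}.
\end{proof}

For example, $H^1(\Gm,\{1,a\})$ belongs to $\cG$ for $a\in k\setminus\{0,1\}$. It has two weights, so $2\pi i$ and $\log a$ lie in $\cK$.

\section{The biextension of two cycles}\label{sec:biext}

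We recall Hain's construction and isolate the period on which the height depends.

\subsection{The construction and its height}

A \emph{biextension} with middle part $H$ is a system $B$ whose graded pieces, in weights $-2,-1,0$, are identified with $\Q(1),H,\Q(0)$. Its \emph{truncations} are $B/W_{-2}B$ and $W_{-1}B$. They give two classes
\[
 \alpha(B)=[B/W_{-2}B]\in J(H),\qquad
 \beta(B)=[(W_{-1}B)^\vee(1)]\in J(H^\vee(1)).
\]
Let $e_2$ be the rational generator of $W_{-2}B_\rB$. Since $H_\C=F^0H\oplus\overline{F^0H}$, there is a unique lift $\varepsilon\in F^0B_\C$ of $1\in\Q(0)$ that is real modulo $W_{-2}$. The real number $\hgt(B)$ is defined by
\begin{equation}\label{eq:ht}
 \varepsilon-\overline\varepsilon=\frac{\hgt(B)}{\pi i}\,e_2 .
\end{equation}

Let $Z,W$ be homologically trivial cycles on $X$ of codimensions $p,q$, with disjoint supports. Put $U=X\setminus|Z|$. Since $\dim|W|=p-1$, there are exact sequences
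\begin{gather*}
 0\to H^{2p-1}(X,|W|)\to H^{2p-1}(U,|W|)\to H^{2p}_{|Z|}(X)\to H^{2p}(X),\\
 H^{2p-2}(X)\to H^{2p-2}(|W|)\to H^{2p-1}(X,|W|)\to H^{2p-1}(X)\to0 .
\end{gather*}
Twist both by $p$. The class of $Z$ maps $\Q(0)$ to the kernel of the last arrow in the first sequence. Integration over $W$ maps the cokernel of the first arrow in the second sequence to $\Q(1)$. Pulling $H^{2p-1}(U,|W|)(p)$ back along the former map and pushing out along the latter gives a biextension $B(Z,W)$ with middle part $H$. By Corollary~\ref{cor:pair}, it belongs to $\cG$.

\begin{theorem}[Hain {\cite[Section~3.3]{Hain}}]\label{thm:Hain}
For $B=B(Z,W)$ one has
\[
 \alpha(B)=\pm\AJ(Z),\qquad \beta(B)=\pm\AJ(W),\qquad
 \langle Z,W\rangle_\infty=\kappa\hgt(B).
\]
The signs and the constant $\kappa\in\Q^\times$ do not depend on $Z$ and $W$.
\end{theorem}

Hain states this for connected complex varieties. It extends to $X(\C)$ because all the terms are additive over the components.

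\subsection{The corner period}

The data $X,Z,W$ are defined over $\Q$. Thus $B_\dR$ has a rational structure compatible with its filtrations. Complex conjugation on $X(\C)$ induces an involution $\phi$ of $B_\rB$ with $\phi e_2=-e_2$. Every rational de Rham vector $f$ satisfies $\overline f=\phi f$, where the bar denotes conjugation with respect to $B_\rB$.

Choose a rational splitting $B_\rB=\Q e_0\oplus H\oplus\Q e_2$ of the weight filtration. Let $f\in F^0B_\dR$ be a rational de Rham vector lifting $1$, and write
\begin{equation}\label{eq:corner}
 f=e_0+u+te_2,\qquad u\in H_\C .
\end{equation}
We call $t$ the \emph{corner period} of $B$. Let $k_B$ be the period field of the sum of the two truncations. It contains $2\pi i$ and the coordinates of $u$, and $k_B\subset\cK$. Completing $f$ by a basis of $W_{-1}B_\dR$ shows that $k(B)=k_B(t)$.

The next lemma is a form of the period formula for the height in \cite[Theorem~2.9]{BJS}.

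\begin{lemma}\label{lem:corner}
One has $\hgt(B)-2\pi i\,t\in k_B$. Consequently, if $Z,W$ represent $z,w$, then
\begin{equation}\label{eq:height-corner}
 \langle z,w\rangle-2\pi i\kappa\,t\in\cK .
\end{equation}
\end{lemma}
\begin{proof}
The projection $F^0W_{-1}B\to F^0H$ is bijective. Choose a basis $f_j=u_j+s_je_2$ of $F^0W_{-1}B_\dR$ consisting of rational de Rham vectors. The numbers $s_j$ and the coordinates of the $u_j$ lie in $k_B$. The identities $\overline f=\phi f$ and $\overline{f_j}=\phi f_j$ show that $\overline u$, $\overline{u_j}$ and $\overline{s_j}$ are defined over $k_B$, and that $t+\overline t\in k_B$.

Write $\varepsilon=f+\sum\lambda_jf_j$. The condition that $\varepsilon$ be real modulo $W_{-2}$ reads
\[
 \overline u-u=\sum\lambda_ju_j-\sum\overline{\lambda_j}\,\overline{u_j}.
\]
The vectors $u_j,\overline{u_j}$ form a basis of $H_\C$, so $\lambda_j$ and $\overline{\lambda_j}$ lie in $k_B$. By \eqref{eq:ht},
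\[
 \hgt(B)=\pi i\Bigl(t-\overline t+\sum\bigl(\lambda_js_j-\overline{\lambda_j}\,\overline{s_j}\bigr)\Bigr)\in2\pi i\,t+k_B .
\]
Theorem~\ref{thm:Hain} and \eqref{eq:height} now give \eqref{eq:height-corner}.
\end{proof}

\section{Commutators and relations among heights}\label{sec:commutators}

We compute the translations of corner periods that come from commutators. The period theorem then shows that every algebraic relation among heights is preserved by these translations.

\subsection{The commutator space}

Polarizable Hodge structures of weight $-1$ form a semisimple category, so the functor $J$ is exact on it. For $\alpha\in J(M)$ there is therefore a smallest Hodge substructure $\fs(\alpha)\subset M$ with $\alpha\in J(\fs(\alpha))$. For every morphism $g$, exactness gives
\begin{equation}\label{eq:image}
 \fs(g\alpha)=g\,\fs(\alpha).
\end{equation}

Put $\mathbf H=(H\oplus H^\vee(1))^n$, and identify $\Q(1)_\rB$ with $\Q$. For $y=(a_i,b_i)_i$ and $y'=(a_i',b_i')_i$ in $\mathbf H$, set
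\begin{equation}\label{eq:omega}
 \omega_i(y,y')=b_i(a_i')-b_i'(a_i).
\end{equation}
The \emph{commutator space} of $\xi\in J(\mathbf H)$ is
\[
 \fc(\xi)=\operatorname{span}_\Q\bigl\{(\omega_1(y,y'),\dots,\omega_n(y,y')):y,y'\in\fs(\xi)\bigr\}\subset\Q^n .
\]

Let $B_1,\dots,B_n$ be biextensions as in Section~\ref{sec:biext}, and put $\xi=(\alpha(B_i),\beta(B_i))_i$. Let $V$ be a finite direct sum of objects of $\cG$ with at most two weights each. Assume that the truncations of the $B_i$ occur among the summands. Put
\[
 G=\MT(V\oplus B_1\oplus\dots\oplus B_n),\qquad
 \Lambda=\operatorname{Lie}\ker\bigl(G\to\MT(V)\bigr).
\]
An element of $\Lambda$ kills both truncations of $B_i$, so it acts on $B_i$ by $e_0\mapsto\lambda_ie_2$. In this way we regard $\Lambda$ as a subspace of $\Q^n$.

\begin{proposition}\label{prop:commutator}
The space $\Lambda$ contains $\fc(\xi)$.
\end{proposition}
\begin{proof}
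Let $G_u\subset G$ be the subgroup acting trivially on the weight graded pieces, and let $\fu$ be its Lie algebra. The group $G_u$ is unipotent, and $G/G_u$ is reductive because the graded pieces are polarizable \cite{And}.

An element $x\in\fu$ induces maps $\Q(0)\to H$ and $H\to\Q(1)$ on the graded pieces of $B_i$. Denote them by $a_i(x)\in H$ and $b_i(x)\in H^\vee(1)$, and put
\[
 \gamma(x)=\bigl(a_i(x),-b_i(x)\bigr)_i\in\mathbf H .
\]
The map $\gamma$ is $G$ equivariant, so $\gamma(\fu)$ is a Hodge substructure of $\mathbf H$.

Let $E$ be the fiber product over $\Q(0)$ of all the $B_i/W_{-2}B_i$ and all the $(W_{-1}B_i)^\vee(1)$. It is an extension of $\Q(0)$ by $\mathbf H$ with class $\xi$, and $G$ acts on it. An element $x\in\fu$ kills $\mathbf H$ and sends every lift of $1$ to $\gamma(x)$. Hence $G$ acts on $E/\gamma(\fu)$ through its reductive quotient. This extension therefore splits as a representation of $G$, and thus as a mixed Hodge structure. It follows that
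\begin{equation}\label{eq:contains}
 \fs(\xi)\subset\gamma(\fu).
\end{equation}

Let $x,x'\in\fu$. Both $xx'$ and $x'x$ vanish on a system with at most two weights, so $[x,x']\in\Lambda$. On $B_i$ we have
\[
 [x,x']e_0=\bigl(b_i(x)(a_i(x'))-b_i(x')(a_i(x))\bigr)e_2
 =-\omega_i\bigl(\gamma(x),\gamma(x')\bigr)e_2 .
\]
Together with \eqref{eq:contains}, this proves the proposition.
\end{proof}

\subsection{Relations among corner periods}

Let $\mathbf t=(t_1,\dots,t_n)$ be the vector of corner periods of the $B_i$.

\begin{proposition}\label{prop:locus}
Let $\Phi$ be a polynomial whose coefficients are algebraic over $k(V)$. If $\Phi(\mathbf t)=0$, then $\Phi$ vanishes on $\mathbf t+\Lambda\otimes\C$.
\end{proposition}
\begin{proof}
For $c\in\Q^n$, pull $\bigoplus B_i$ back along $\Q(0)\to\Q(0)^n$, $1\mapsto c$, and push it out along the sum $\Q(1)^n\to\Q(1)$. This gives a system $B_c\in\cG$. By \eqref{eq:corner}, $k(V\oplus B_c)=k(V)(c\cdot\mathbf t)$. An element $\lambda\in\Lambda$ acts on $B_c$ by $e_0\mapsto(c\cdot\lambda)e_2$.

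Let $c_1,\dots,c_s\in\Q^n$ and $V'=V\oplus B_{c_1}\oplus\dots\oplus B_{c_s}$. The group $\MT(V')$ is the image of $G$. Hence $\dim\MT(V')-\dim\MT(V)$ is the rank of the linear forms $c_1,\dots,c_s$ on $\Lambda$. Applying Theorem~\ref{thm:period} to $V'$ and to $V$ gives
\begin{equation}\label{eq:rank}
 \trdeg_{k(V)}k(V)(c_1\cdot\mathbf t,\dots,c_s\cdot\mathbf t)
 =\operatorname{rank}(c_1|_\Lambda,\dots,c_s|_\Lambda).
\end{equation}

Put $\nu=\dim\Lambda$. Choose a basis $c_1,\dots,c_n$ of $\Q^n$ whose last $n-\nu$ members vanish on $\Lambda$. By \eqref{eq:rank}, the numbers $c_j\cdot\mathbf t$ are algebraically independent over $k(V)$ for $j\le\nu$, and algebraic over $k(V)$ for $j>\nu$. Write $\Phi$ in the coordinates $c_j$ and substitute the values $c_j\cdot\mathbf t$ for $j>\nu$. The resulting polynomial in $\nu$ variables must be zero. This is the assertion.
\end{proof}

\subsection{Relations among heights}

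Let $z_i\in\CH^p(X)_0$ and $w_i\in\CH^q(X)_0$ for $1\le i\le n$. Put
\[
 \mathbf h=(\langle z_i,w_i\rangle)_i\in\R^n,\qquad
 \xi=(\AJ(z_i),\AJ(w_i))_i\in J(\mathbf H).
\]

\begin{theorem}\label{thm:relations}
Let $\Phi$ be a polynomial whose coefficients are algebraic over $\cK$. If $\Phi(\mathbf h)=0$, then $\Phi$ vanishes on $\mathbf h+\fc(\xi)\otimes\C$.
\end{theorem}
\begin{proof}
By the moving lemma, choose representatives $Z_i,W_i$ over $K$ with disjoint supports, and put $B_i=B(Z_i,W_i)$. The signs in Theorem~\ref{thm:Hain} multiply all the forms \eqref{eq:omega} by a common sign. Thus the commutator space of the $B_i$ is $\fc(\xi)$.

By \eqref{eq:height-corner}, $\mathbf h=2\pi i\kappa\,\mathbf t+\mathbf g$ with $\mathbf g\in\cK^n$. Choose $V$ so large that $k(V)$ contains the entries of $\mathbf g$ and that the coefficients of $\Phi$ are algebraic over $k(V)$. Now apply Proposition~\ref{prop:locus} to $\Phi(2\pi i\kappa\,\mathbf y+\mathbf g)$, and use Proposition~\ref{prop:commutator}.
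\end{proof}

\section{Non-degeneracy of the height pairing}\label{sec:nondeg}

We use a polarization to find a definite matrix in the commutator space. Translation by this matrix changes the determinant of the height matrix.

\subsection{Polarizing correspondences}

Let $\Gamma$ be a correspondence over $K$ that maps $\CH^p(X)_0$ to $\CH^q(X)_0$, and denote the induced morphism $H\to H^\vee(1)$ by the same letter. Put $\psi(a,a')=(\Gamma a')(a)$, and let $I$ be the Weil operator on $H_\R$. We say that $\Gamma$ \emph{polarizes} a Hodge substructure $H_0\subset H$ if $\psi$ is alternating on $H_0$ and the symmetric form $\psi(a,Ia')$ is definite on $H_{0,\R}$.

\begin{proposition}\label{prop:det}
Suppose that $\Gamma$ polarizes $H_0$. Let $z_1,\dots,z_r$, with $r\ge1$, have linearly independent Abel--Jacobi classes lying in $J(H_0)$. Then $\det(\langle z_i,\Gamma z_j\rangle)$ is transcendental over $\cK$.
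\end{proposition}
\begin{proof}
We apply Theorem~\ref{thm:relations} to the $r^2$ pairs $(z_i,\Gamma z_j)$, so that $\mathbf h$ is an $r\times r$ matrix. Put
\[
 \fa=\fs\bigl(\AJ(z_1),\dots,\AJ(z_r)\bigr)\subset H_0^r .
\]
By \eqref{eq:image}, $\fs(\xi)$ is the image of $\fa$ under $x\mapsto(x_i,\Gamma x_j)_{i,j}$. On $\fa$ the forms \eqref{eq:omega} become
\[
 \omega_{ij}(x,x')=\psi(x_i',x_j)-\psi(x_i,x_j').
\]
The space $\fa_\R$ is stable under $I$, and $\omega_{ij}(x,Ix)=-2\psi(x_i,Ix_j)$. Let $x^{(1)},\dots,x^{(s)}$ be a rational basis of $\fa$. Then the symmetric matrix
\[
 S=\Bigl(\sum_{\mu}\psi\bigl(x_i^{(\mu)},Ix_j^{(\mu)}\bigr)\Bigr)_{i,j}
\]
belongs to $\fc(\xi)\otimes\R$.

We claim that $S$ is invertible. If $Sv=0$ with $0\ne v\in\R^r$, definiteness gives $\sum_iv_ix_i^{(\mu)}=0$ for every $\mu$. These equations have rational coefficients, so they have a nonzero rational solution $v$. The morphism $x\mapsto\sum v_ix_i$ then kills $\fa$, and $\sum v_i\AJ(z_i)=0$. This contradicts the hypothesis.

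Suppose that $\theta=\det\mathbf h$ is algebraic over $\cK$. Theorem~\ref{thm:relations}, applied to $\Phi=\det-\theta$, shows that $\det(\mathbf h+\lambda S)$ does not depend on $\lambda\in\C$. But the coefficient of $\lambda^r$ is $\det S\ne0$.
\end{proof}

\subsection{Primitive cycles and the kernel of the pairing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H_0\subset H$ be the kernel of $L^{m+1}$, which is the primitive cohomology. By exactness of $J$, the classes $\AJ(z_i)$ lie in $J(H_0)$. The Hodge--Riemann relations show that $\Gamma=L^m$ polarizes $H_0$; the sign is the same on all components of $X(\C)$. Apply Proposition~\ref{prop:det}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
Let $\star:H\to H'$ be the operator defined by
\[
 \star(L^ja)=(-1)^{\nu(\nu+1)/2}L^{d-\nu-j}a
 \qquad\text{for $a$ primitive of degree $\nu=2p-1-2j$.}
\]
The Lefschetz standard conjecture implies that $\star$ is induced by a correspondence over $\overline K$ \cite{Kl}. In \'etale cohomology $\star$ commutes with the Galois group, since $L$ is defined over $K$. Averaging gives a correspondence $\Gamma$ over $K$ that induces $\star$ at every embedding. By the Hodge--Riemann relations, $\Gamma$ polarizes all of $H$. If $\AJ(z)\ne0$, Proposition~\ref{prop:det} with $r=1$ gives $\langle z,\Gamma z\rangle\ne0$.
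\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GS}]
Here $d=3$, $p=2$ and $m=0$. The pushforwards of $\Delta_e$ under the three projections $C^3\to C^2$ vanish \cite{GS}. At each embedding, the common kernel of these pushforwards on $H^3(C^3)$ is $H^1(C)^{\otimes3}$. Take for $L$ the sum of the three pullbacks of an ample class on $C$. Then $L$ kills $H^1(C)^{\otimes3}$, so $\AJ(L\Delta_e)=0$. Apply Theorem~\ref{thm:main} with $r=1$.
\end{proof}

\section{Heights on abelian varieties}\label{sec:NT}

For divisors and zero cycles on an abelian variety, the forms \eqref{eq:omega} are Riemann forms. This determines the commutator space exactly.

\subsection{The ideal of relations}

\begin{proof}[Proof of Theorem~\ref{thm:NT}]
Replace all the $P_i$ by a common nonzero multiple, so that $P\in A(\Q)$ and $\Z P$ is dense in $A$. This multiplies the $h_i$ by a common rational factor. Over $k$, the norm of $L_i$ is the exterior product of its conjugates. The absolute height is Galois invariant, so
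\[
 \hat h_{M_i}(P)=[K:\Q]\,h_i .
\]
A symmetric, numerically trivial line bundle is torsion and has height zero. Hence the linear forms in the statement vanish at $(h_1,\dots,h_n)$. Using them, we can express every $h_i$ through a subfamily for which the classes of the $M_i$ are linearly independent in $\operatorname{NS}(A)\otimes\Q$. It remains to show that the $h_i$ in such a subfamily are algebraically independent over $\cK$. We may assume that it is the whole family and that $A\ne0$.

Take $X=A$ over $\Q$, with $p=1$ and $q=\dim A$. Put $w_i=(P)-(0)$, and let $z_i$ be the class of $\tau_P^*M_i\otimes M_i^{-1}$, where $\tau_P$ is translation by $P$. N\'eron's decomposition of the canonical height into local symbols \cite[Chapter~11]{Lang} has the form \eqref{eq:height} and gives
\[
 \langle z_i,w_i\rangle=\pm2\hat h_{M_i}(P).
\]

We have $H'=H_1(A(\C),\Q)$, $J(H')=A(\C)\otimes\Q$ and $\AJ(w_i)=P$. Hodge substructures of $H'$ correspond to abelian subvarieties, so $\fs(P)=H'$ by density. Let $\varphi_i:H'\to H$ be induced by the homomorphism $A\to A^\vee$ attached to $M_i$. Then $\AJ(z_i)=\varphi_i(P)$, and \eqref{eq:image} gives
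\[
 \fs(\xi)=\{(\varphi_ix,x)_i:x\in H'\}.
\]
Up to sign, $(x,x')\mapsto x'(\varphi_ix)$ is the alternating form $c_1(M_i)$. Hence $\omega_i=\pm2c_1(M_i)$ on $\fs(\xi)\simeq H'$. These forms are linearly independent, so $\fc(\xi)=\Q^n$. By Theorem~\ref{thm:relations}, a polynomial over $\cK$ that vanishes at the heights vanishes on all of $\C^n$.
\end{proof}

\subsection{Points, regulators and central derivatives}

\begin{proof}[Proof of Corollary~\ref{cor:NT}]
For (1), take $n=1$. The variety $A$ is nonzero and $M_1$ is ample, so $\hat h_L(P)$ is transcendental over $\cK$. Since $\cK$ contains the logarithms of algebraic numbers, $\exp\hat h_L(P)$ is transcendental as well.

For (2), consider the point $P=(P_{a,i})$ of $Y=\prod_aE_a^{r_a}$. If $\Z P$ were not dense in $Y$, a nonzero homomorphism $Y\to E_a$ defined over $\Q$ would kill a multiple of $P$. The curves are not isogenous and $\operatorname{End}_\Q(E_a)=\Z$, so this would be a relation among the $P_{a,i}$. Thus $\Z P$ is dense.

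Apply Theorem~\ref{thm:NT} with $K=\Q$ and with every $(A_i,P_i)$ equal to $(Y,P)$; then $A$ is the diagonal copy of $Y$. As line bundles take the pullbacks of $\mathcal O(0)$ under the maps $x\mapsto x_{a,i}+x_{a,j}$ with $i\le j$. Their classes are linearly independent. The numbers $\hat h(P_{a,i}+P_{a,j})$ are therefore algebraically independent over $\cK$. They differ from the $\langle P_{a,i},P_{a,j}\rangle$ by an invertible rational linear substitution. The regulators are nonconstant polynomials in disjoint sets of these numbers, taken for bases of the Mordell--Weil groups.

For (3), write two non-torsion points $P,Q$ in a basis of $E(\Q)\otimes\Q$. The product of two nonzero linear forms is nonzero. Hence $\langle P,Q\rangle$ is a nonzero rational linear combination of the numbers in (2). The second assertion follows from $\langle P-Q,P+Q\rangle=\langle P,P\rangle-\langle Q,Q\rangle$.

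For (4), modularity and the Gross--Zagier theorem \cite[Theorem~I.7.3]{GZ} give $L'(E,1)=c\,\Omega\,\hat h(P)$. Here $c\in\Q^\times$, $\Omega\in\cK$ is the real period, and $P\in E(\Q)$ is not torsion. The proof of (1) shows that $\hat h(P)$ is transcendental over $\cK$.
\end{proof}

\begin{remark}\label{rem:one}
For $p=1$, the system $H^1(U,|W|)(1)$ is the realization of a $1$-motive \cite{BVS}. The same holds, up to isogeny, for $B(Z,W)$, its truncations, and the systems $B_c$. Replace $\cK$ by the field generated by the periods of $1$-motives over $k$ with at most two weights. The proofs of Theorem~\ref{thm:NT} and Corollary~\ref{cor:NT} then use Theorem~\ref{thm:period} only for $1$-motives. That these are covered by \cite{OAI} is recorded in \cite[Section~4.1]{Xiang}.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{And} Y. Andr\'e, Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part, \emph{Compositio Math.} 82 (1992), 1--24.
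\bibitem{BVS} L. Barbieri-Viale and V. Srinivas, \emph{Albanese and Picard 1-motives}, M\'em. Soc. Math. Fr. 87, 2001.
\bibitem{Bei} A. Beilinson, Height pairing between algebraic cycles, in \emph{K-theory, arithmetic and geometry}, Lecture Notes in Math. 1289, Springer, 1987, 1--25.
\bibitem{Ber} C. Bertolin, The Mumford--Tate group of 1-motives, \emph{Ann. Inst. Fourier} 52 (2002), 1041--1059.
\bibitem{BP} C. Bertolin and P. Philippon, Mumford--Tate groups of 1-motives and Weil pairing, \emph{J. Pure Appl. Algebra} 228 (2024), 107702.
\bibitem{Bertrand} D. Bertrand, Minimal heights and polarizations on group varieties, \emph{Duke Math. J.} 80 (1995), 223--250.
\bibitem{Blo} S. Bloch, Height pairings for algebraic cycles, \emph{J. Pure Appl. Algebra} 34 (1984), 119--145.
\bibitem{BJS} S. Bloch, R. de Jong and E. C. Sert\"oz, Heights on curves and limits of Hodge structures, \emph{J. London Math. Soc.} 108 (2023), 340--361.
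\bibitem{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{GaoZhang} Z. Gao and S.-W. Zhang, Heights of Ceresa and Gross--Schoen cycles, preprint, 2024.
\bibitem{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.
\bibitem{GS} B. Gross and C. Schoen, The modified diagonal cycle on the triple product of a pointed curve, \emph{Ann. Inst. Fourier} 45 (1995), 649--679.
\bibitem{GZ} B. Gross and D. Zagier, Heegner points and derivatives of $L$-series, \emph{Invent. Math.} 84 (1986), 225--320.
\bibitem{Hain} R. Hain, Biextensions and heights associated to curves of odd genus, \emph{Duke Math. J.} 61 (1990), 859--898.
\bibitem{HMS} A. Huber and S. M\"uller-Stach, \emph{Periods and Nori motives}, Springer, 2017.
\bibitem{HW} A. Huber and G. W\"ustholz, \emph{Transcendence and linear relations of 1-periods}, Cambridge Univ. Press, 2022.
\bibitem{JR} O. Jacquinot and K. Ribet, Deficient points on extensions of abelian varieties by $\mathbb G_m$, \emph{J. Number Theory} 25 (1987), 133--151.
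\bibitem{Jos} P. Jossen, On the Mumford--Tate conjecture for 1-motives, \emph{Invent. Math.} 195 (2014), 393--439.
\bibitem{Jou} J.-P. Jouanolou, Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique, in \emph{Algebraic K-theory I}, Lecture Notes in Math. 341, Springer, 1973, 293--316.
\bibitem{Kl} S. Kleiman, The standard conjectures, in \emph{Motives}, Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc., 1994, 3--20.
\bibitem{Kun} K. K\"unnemann, Height pairings for algebraic cycles on abelian varieties, \emph{Ann. Sci. \'Ecole Norm. Sup.} 34 (2001), 503--523.
\bibitem{Lang} S. Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.
\bibitem{Ng} K. D. Nguyen, Transcendence of polynomial canonical heights, \emph{Math. Ann.} 387 (2023).
\bibitem{Ising} \emph{Odd Ising periods and their algebraic relations}, arXiv:2612.33855, 2026.
\bibitem{OAI} OpenAI, Monodromy and algebraic relations among periods, OpenAI Math Release preprint, December 11, 2026.
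\bibitem{Xiang} L. Xiang, Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values, arXiv:2612.21001, 2026.
\end{thebibliography}

\end{document}
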